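# Stability constraints and a well-posed nonlinear theory of viscoelastic nematodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract**

Maxwell-type theories of nematic liquid crystalline (LC) polymers, with a transient elastic strain and a director as hidden variables, are analyzed at finite strains. The antisymmetric part of their acoustic tensor is determined by a curvature of the law that transports the director. If this curvature vanishes, the director becomes a material line after a change of variable. Otherwise, for a generic free energy, shear waves have complex speeds on an open dense set of states. The co-rotational law of Leonov and Volkov is of the second type. With the Warner potential it gives complex speeds exactly when the director is not a principal axis of strain. An explicit theory with zero curvature is then constructed. It satisfies the Second Law and the Onsager symmetry, is Hadamard and dissipatively stable at all strains, and has a locally well-posed initial value problem for smooth data of any size. Its linear limit is the complete eight-parameter symmetric nematic viscoelasticity.

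## 1. Introduction

Nematic polymers store elastic energy in their stretched chains, and both their moduli and their relaxation times depend on the direction of alignment. To be used in flow calculations, a theory of these liquids must describe this coupling by equations whose initial value problem is well posed.

Leonov and Volkov [1] derived a nonlinear thermodynamic theory in which an upper convected elastic strain is coupled to a co-rotational director. They specified the kinetic coefficients only at small strains, and left the completely nonlinear choice open. The subsequent papers [2-4] developed the linear and weakly nonlinear theories. With symmetric stress, these contain three moduli, three viscosities, and an elastic and a viscous tumbling parameter. Biscari, DiCarlo and Turzi [5] and Turzi [6,7] treated nematics at finite strains as relaxing anisotropic neo-Hookean solids, and calculated their Leslie viscosities. To our knowledge, the well-posedness of the nonlinear equations has not been established in either approach.

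For isotropic polymer liquids, thermodynamic consistency is known to be insufficient. Kwon and Leonov [8] required in addition *Hadamard stability*, which excludes unbounded growth rates of short waves (see also [9]), and *dissipative stability*, which keeps the elastic strain bounded in flows with bounded strain rate. Boyaval [10] wrote the upper convected Maxwell model as a symmetric hyperbolic system, using the total deformation gradient and a relaxing material metric. We adapt that device below.

Three other ideas are taken from solid mechanics. An and Schaeffer [11,12] found that in plasticity a topologically forced coincidence of two shear wave speeds, together with a non-symmetric acoustic tensor, generically produces complex speeds, or *flutter*. Integrability conditions for rate equations go back to Bernstein [13], and objective rates have been interpreted as connections [14]. Finally, polyconvex energies with arbitrary prescribed elastic constants are known to exist [15]. We use a simple incompressible construction of this kind.

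The present paper has two objectives. The first is to find a necessary and sufficient condition on the director kinematics for Hadamard stability to hold without special tuning of the free energy. The theory [1] turns out to violate this condition (Section 3). The second is to give a closed nonlinear theory that satisfies both stability constraints in every state, with no restriction on the linear parameters other than positivity of the moduli and viscosities (Section 4). The liquid is incompressible and isothermal. As in the Maxwell case of [1], there is no Frank elasticity, solvent viscosity or external field.

## 2. State variables and their reversible transport

A state is a pair $z=(c,n)$. The elastic strain $c$ is symmetric and positive definite with $\det c=1$, and the director $n$ is a unit vector. We write $\varepsilon=\tfrac12\ln c$ and $P=I-n\otimes n$. The velocity gradient $L_{ij}=\partial u_i/\partial x_j$ has symmetric part $e$ and antisymmetric part $\omega$.

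Uniaxial symmetry splits the deviator of a symmetric tensor $x$ into three orthogonal parts:

$$\mathbf P_0x=\tfrac32(n\cdot\operatorname{dev}x\,n)(n\otimes n-\tfrac13I),\quad \mathbf P_1x=n\otimes Pxn+Pxn\otimes n,\quad \mathbf P_2x=\operatorname{dev}x-\mathbf P_0x-\mathbf P_1x. \tag{1}$$

In the absence of relaxation, the state changes at the rate $X_L$ given by

$$X_Lc=Lc+cL^T,\qquad X_Ln=\omega n+\Lambda(c,n)[e]. \tag{2}$$

The *transport law* $\Lambda$ is linear in $e$ and takes values orthogonal to $n$. It is isotropic, odd in $n$, and real analytic in $(c,n)$. For any function $f$ of the state, $X_Lf$ denotes its rate of change under (2).

The simplest example is

$$\Lambda[e]=\lambda Pen,\qquad \lambda=\text{const}. \tag{3}$$

The theory [1] has $\lambda=0$. The values $\lambda=1$ and $\lambda=-1$ describe a material line and the normal to a material plane.

## 3. Non-equilibrium thermodynamics and short waves

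### *3.1. Free energy, stress and dissipation*

The free energy per unit volume $w(c,n)$ is smooth, isotropic and even in $n$. The symmetric stress deviator $\sigma$ and the orientation force $N$ are defined by

$$\sigma:L=X_Lw\quad\text{for all traceless }L,\qquad N=-P\,\partial w/\partial n. \tag{4}$$

The equations of motion are

$$\rho\dot u=-\nabla p+\nabla\cdot\sigma,\qquad \nabla\cdot u=0,\qquad \dot z=X_{L-e_p}+(0,g). \tag{5}$$

The irreversible strain rate $e_p$, which is symmetric and traceless, and the irreversible director rate $g\perp n$ are smooth functions of the state. The dissipation is

$$D=\sigma:e-\dot w=\sigma:e_p+N\cdot g. \tag{6}$$

When $\Lambda=0$ and $(e_p,g)$ are related to $(\sigma,N)$ by a symmetric kinetic matrix, these are the incompressible Maxwell equations (20.1)-(20.5) of [1]. The instability results of this section hold for every choice of $e_p$ and $g$.

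### *3.2. Curvature of the transport law*

For traceless tensors $L$ and $L'$, define

$$K(L,L')=X_LX_{L'}-X_{L'}X_L+X_{LL'-L'L}. \tag{7}$$

The first equation in (2) is generated by the group action $c\mapsto FcF^T$. Therefore $K$ has no $c$-component, and can be regarded as a vector orthogonal to $n$. By isotropy, $K$ vanishes when either argument is antisymmetric. Hence $K(L,L')=K(e,e')$.

We call $K$ the *curvature*. It measures the displacement of the director after a small closed cycle of reversible deformation.

The law (3) with $\lambda=1$ is also generated by a group action, namely $n\mapsto Fn/|Fn|$, so its curvature is zero. Multiplying $\Lambda$ by $\lambda$ multiplies the director component of $X_eX_{e'}-X_{e'}X_e$ by $\lambda^2$. Thus for the law (3),

$$K(e,e')=(1-\lambda^2)(ee'-e'e)n. \tag{8}$$

### *3.3. Acoustic tensor*

Consider a short shear wave with unit normal $k$ and velocity amplitude $a\perp k$. Keeping the highest derivatives in (5) gives $Qa=\rho v^2a$ for the wave speed $v$. By (4), the acoustic tensor $Q(k)$ acts on the plane orthogonal to $k$ as

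$$b\cdot Qa=b\cdot(X_{a\otimes k}\sigma)k=X_{a\otimes k}X_{b\otimes k}w. \tag{9}$$

Let $a,b,k$ be orthonormal and right-handed, and let $e_a,e_b$ be the symmetric parts of $a\otimes k$ and $b\otimes k$. These two dyads commute, so (7) and (9) give

$$J(k)\equiv b\cdot Qa-a\cdot Qb=-N\cdot K(e_a,e_b). \tag{10}$$

Since $e_ae_b-e_be_a=\tfrac14(a\otimes b-b\otimes a)$, the law (3) yields

$$J(k)=\tfrac14(1-\lambda^2)\,(k\times n)\cdot N. \tag{11}$$

If $S$ is the symmetric part of $Q$ and $\operatorname{dev}S$ its two-dimensional deviator, then

$$\rho v^2=\tfrac12\operatorname{tr}S\pm\left(\tfrac12|\operatorname{dev}S|^2-\tfrac14J^2\right)^{1/2}. \tag{12}$$

We call $z$ a *flutter state* if these roots are non-real for some $k$. Appendix A shows that disturbances of such a state grow at rates proportional to their wave number, whatever the relaxation terms are.

A direction with $\operatorname{dev}S=0$ is an *acoustic axis*. Every state has one. Otherwise the eigenline of the larger eigenvalue of $S(k)$ would be a continuous tangent line field on the sphere, which is impossible. By (12), an acoustic axis with $J\ne0$ gives flutter, however small $J$ is.

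We equip the set of free energies with uniform convergence of all derivatives on compact sets of states. The next two subsections prove the following alternative.

**(I)** *The curvature vanishes identically if and only if a smooth isotropic change of director $n\mapsto\nu(c,n)$ turns the transport law into that of a material line. In this case $Q$ is symmetric for every free energy.*

**(II)** *If the curvature does not vanish identically, then for every non-empty open set $U$ of states, the free energies having a flutter state in $U$ form an open dense set. For a residual set of free energies, the flutter states are open and dense among all states.*

### *3.4. Transport with zero curvature*

Let $K\equiv0$. Then the vector fields $X_L$ obey the commutation relations of an action of $SL(3)$. They are complete, since $c$ satisfies a linear equation and $n$ stays on a sphere.

By the Lie-Palais theorem [16], a finite-dimensional Lie algebra of complete vector fields integrates to an action of the corresponding simply connected group. Here that group is the double cover of $SL(3)$. The kernel of the covering is generated by a rigid rotation through $2\pi$, which by (2) acts trivially. We therefore obtain an action $F*z$ of $SL(3)$ itself. It maps $c$ to $FcF^T$, and rotations act in the usual way.

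Every state has a unique representation $z=c^{1/2}*(I,m)$ with $|m|=1$. Put $\nu=c^{1/2}m/|c^{1/2}m|$. For the polar decomposition $F=VR$ we have $F*(I,m)=V*(I,Rm)$. In the variables $(c,\nu)$ this reads

$$F*(I,m)=\left(FF^T,\;Fm/|Fm|\right). \tag{13}$$

Thus $\nu$ is transported as a material line. Conversely, a material line has zero curvature, and the vanishing of (7) is preserved by changes of variables. The symmetry of $Q$ follows from (10). This proves (I).

For $w=\operatorname{tr}c$, Eq. (9) gives $Q=2(k\cdot ck)I$. When $K\equiv 0$, the tensor $Q$ therefore remains symmetric and positive definite on any compact set of states under all sufficiently small changes of this energy. Together with (II), this shows that *an open set of free energies is free of flutter on some open set of states if and only if $K\equiv0$.*

### *3.5. Transport with non-zero curvature*

The inequality that defines flutter is strict, so it persists under small changes of $w$ and $z$. To prove density, we show that an arbitrarily small change of $w$ creates flutter at any *regular* state. By this we mean a state at which:

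(a) $K\neq0$;

(b) the eigenvalues $c_i$ are distinct, and the components $n_i$ in the principal axes are non-zero;

(c) no vector $X_{a\otimes k}$ with $a\perp k$, $a\neq0$, equals the rate $X_\Omega$ of a rigid rotation.

*Regular states are dense.* Conditions (a) and (b) hold on an open dense set, the first by analyticity. Suppose that (b) holds and (c) fails. Then $X_e=X_\Omega$ for $e=\operatorname{sym}(a\otimes k)$ and some antisymmetric $\Omega\ne0$. In the principal axes this means

$$e_{ii}=0,\qquad e_{ij}=\Omega_{ij}\frac{c_j-c_i}{c_i+c_j},\qquad \Omega n=\Lambda[e].$$

The tensor $e$ has rank two, so $\det e=2e_{12}e_{23}e_{13}=0$. Hence the axial vector of $\Omega$ is orthogonal to some principal axis, say the $l$-th.

The equation $\Omega n=\Lambda[e]$ is then a homogeneous $2\times2$ system for this vector. Its determinant is analytic in $(c_1,c_2,c_3,n)$ and equals $\pm n_l$ at $c=I$. It can therefore vanish only on a nowhere dense set.

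*Shear waves detect any non-zero curvature.* The bivectors $e_a\wedge e_b$, taken over all $k$, span a rotation invariant space of bivectors of deviators. The space of all such bivectors is the sum of two irreducible parts, of dimensions 3 and 7.

The 7-dimensional part is the kernel of the commutator, so it does not contain $e_a\wedge e_b$. The 3-dimensional part consists of the generators of rotations of deviators. Its non-zero elements have rank four, whereas $e_a\wedge e_b$ has rank two. The span is contained in neither part, and hence is the whole space. Thus (a) implies $K(e_a,e_b)\ne0$ for some $k$.

*Perturbation of the free energy.* Fix a regular state $z_0$, and consider the invariants

$$\pi=(\operatorname{tr}c,\ \operatorname{tr}c^{-1},\ n\cdot cn,\ n\cdot c^{-1}n).$$

The first two determine the $c_i$. The last two, with $|n|=1$, determine the $n_i^2$ through a Vandermonde system. By (b), the differential $d\pi$ has rank four, and its kernel consists exactly of the rigid rotation rates. Add to $w$ the isotropic function

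$$\ell\cdot(\pi-\pi_0)+\tfrac12(\pi-\pi_0)\cdot H(\pi-\pi_0),\qquad \pi_0=\pi(z_0). \tag{14}$$

Since the $c_i$ are distinct, a displacement of $n$ at fixed $c$ is not a rigid rotation. Hence $d\pi\,K(e_a,e_b)\ne0$ for some $k$. By (10), an arbitrarily small $\ell$ makes $J(k)$ not identically zero at $z_0$. Fix such an $\ell$. Being analytic in $k$, the function $J$ is then non-zero on a dense set of directions.

Let $k_0$ be an acoustic axis of this modified energy, and choose $k$ close to $k_0$ with $J(k)\neq0$. By (c), the map $Ta=d\pi\,X_{a\otimes k}$ has a left inverse $T^+$ that stays bounded as $k\to k_0$.

The quadratic term in (14) leaves $J$ unchanged at $z_0$ and adds $T^THT$ to $S$. Choose

$$H=-(T^+)^T\operatorname{dev}S(k)\,T^+ .$$

Then $k$ becomes an acoustic axis with $J\ne0$, so $z_0$ is a flutter state. Moreover, $H\to0$ as $k\to k_0$.

This proves the first assertion of (II). The second follows from Baire's theorem, applied to a countable base of open sets $U$.

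The perturbation (14) may be multiplied by a cut-off function of $\pi$ that equals one near $\pi_0$ and vanishes near $c=I$. Prescribing the quadratic expansion of $w$ at $c=I$ therefore does not change the conclusion.

### *3.6. The co-rotational director with specific free energies*

By (8), statement (II) applies to the law (3) for every $\lambda\ne\pm1$. A generic statement could still miss the energies used in practice, so we examine these directly for $\Lambda=0$.

*(i) The Warner potential* [17]. This has the form

$$w=\tfrac12A\operatorname{tr}c+\tfrac12B\,n\cdot cn,\qquad A>0,\quad A+B>0,\quad B\ne0. \tag{15}$$

Appendix B proves the following.

**(III)** *For the equations of [1] with the potential (15), a state is a flutter state if and only if $cn$ is not parallel to $n$.*

At rest, $c$ is uniaxial about $n$, with eigenvalues $c_\parallel$ and $c_\perp$, and the relaxation terms vanish. When a flow starts, the vector $Pcn$ grows at the rate $(c_\parallel+c_\perp)Pen$. Thus every flow with $Pen\ne0$, however slow, immediately produces flutter states.

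*(ii) The potential with $n\cdot c^{-1}n$.* Reference [1] also mentions (15) with $n\cdot cn$ replaced by $n\cdot c^{-1}n$. For this energy, (9) gives $S(n)=\tfrac14B\,Pc^{-1}P$, up to a multiple of the identity.

Choose axes $i_1,i_2,i_3=n$, and put

$$Y=i_2\otimes i_3+i_3\otimes i_2,\qquad k=(\sin\delta,0,\cos\delta).$$

Add $\delta Y+\xi$ to any $c^{-1}$ that is uniaxial about $n$, where $\xi=\mathbf P_2\xi$ is a transverse deviator, and normalize the determinant. At $\delta=0$, the deviator of $S$ is a non-zero multiple of $\xi$. By the implicit function theorem, a small $\xi(\delta)$ makes $k$ an acoustic axis.

By (11), $J$ is a non-zero multiple of $\delta\sin\delta$. Hence every such uniaxial state is a limit of flutter states.

*(iii) The quadratic potential.* Let

$$w=\sum_{j=0}^2G_j|\mathbf P_j(n)\varepsilon|^2,\qquad G_j>0,\quad G_0\ne G_1.$$

The anisotropic potential (22) of [1] without its yield term is the case $G_0=G_2$.

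In the principal axes, $(X_e\varepsilon)_{ij}=e_{ij}\Delta_{ij}\coth\Delta_{ij}$, where $\Delta_{ij}=\varepsilon_i-\varepsilon_j$. Hence $X_e\varepsilon=e+O(|\varepsilon|^2)$ and $\sigma=2\sum G_j\mathbf P_j\varepsilon+O(|\varepsilon|^3)$. Adding the rotational rate $\omega\sigma-\sigma\omega$ in (9) gives

$$b\cdot Qa=b\cdot Q_0a+\tfrac12\left[(k\cdot\sigma k)\,a\cdot b-b\cdot\sigma a\right]+O(|\varepsilon|^2),$$

where $Q_0(k)$ is the acoustic tensor at rest.

With $k$, $Y$ and $\xi$ as in (ii), take

$$\varepsilon=\delta\left[\operatorname{diag}(-\tfrac12,-\tfrac12,1)+Y\right]+\xi .$$

By uniaxial symmetry, $\operatorname{dev}Q_0=O(\delta^2)$. In the basis $(\cos\delta,0,-\sin\delta)$, $i_2$ we therefore have

$$\operatorname{dev}S=-G_2\xi+O(\delta^2+|\xi|^2).$$

So $k$ is an acoustic axis for some $\xi=O(\delta^2)$. Direct differentiation of $w$ gives

$$N=-6(G_0-G_1)(n\cdot\varepsilon n)P\varepsilon n-4(G_1-G_2)(\mathbf P_2\varepsilon)P\varepsilon n .$$

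Then (11) yields $J=\tfrac32(G_0-G_1)\delta^3+O(\delta^4)$. Flutter again occurs arbitrarily close to rest.

## 4. Stable constitutive equations for Maxwell nematic liquids

### *4.1. General nonlinear case*

Prescribe any positive moduli $G_0,G_1,G_2$, any positive viscosities $\eta_0,\eta_1,\eta_2$, and any real tumbling parameters $\lambda_e,\lambda_v$. Put $G=\min G_j$ and $G'=\max G_j-G$. Choose also a rotational viscosity $\gamma>0$ and a constant $\beta>0$ with $16\beta G'\le G^2$.

According to (I), the director should be an isotropic function of $c$ and a material direction $\nu$. We take $n$ parallel to $c^{h}\nu$, with $h=(\lambda_e-1)/2$.

In the principal axes of $c$,

$$(X_ec^h)_{ij}=\frac{c_i^h-c_j^h}{c_i-c_j}(c_i+c_j)e_{ij}.$$

Also, $X_e\nu=e\nu$ up to a multiple of $\nu$. Hence $X_en=P\Gamma n$, where $\Gamma=(X_ec^h+c^he)c^{-h}$. Evaluating $\Gamma$ gives the first member of the following closed set, which is to be used with (2) and (5).

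- The transport law, written in the principal axes with $\Delta_{ij}=\varepsilon_i-\varepsilon_j$:

$$\Lambda[e]=P\Gamma n,\qquad \Gamma_{ij}=\frac{\exp(\lambda_e\Delta_{ij})-\cosh\Delta_{ij}}{\sinh\Delta_{ij}}\,e_{ij}. \tag{16.1}$$

The fraction equals $\lambda_e$ at $\Delta_{ij}=0$ and is analytic on the real line. The curvature is zero by construction.

- The free energy:

$$w=\tfrac12G(\operatorname{tr}c-3)+2\beta\left(\sqrt{1+\Phi/\beta}-1\right),\qquad \Phi=\sum_j(G_j-G)\,|\mathbf P_j(m)E|^2. \tag{16.2}$$

Here $E=\tfrac12(c-I)$ and $m=c^{-\lambda_e/2}n/|c^{-\lambda_e/2}n|$. This $m$ is the vector in the representation $z=c^{1/2}*(I,m)$ of Section 3.4.

- The stress, which follows from (4) as shown in Section 4.2:

$$\sigma=\operatorname{dev}\left[c^{1/2}(GI+\Sigma)c^{1/2}\right],\qquad \Sigma=\frac{2\sum_j(G_j-G)\mathbf P_j(m)E}{\sqrt{1+\Phi/\beta}}. \tag{16.3}$$

- The kinetic relations, with $N$ given by (4):

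$$e_p=\sum_j\frac{\mathbf P_j(n)\sigma^*}{2\eta_j},\qquad g=\lambda_vPe_pn+\frac N\gamma,\qquad \sigma^*=\sigma+\tfrac12\lambda_v(N\otimes n+n\otimes N). \tag{16.4}$$

Substitution into (6) gives

$$D=\sigma^*:e_p+\frac{|N|^2}{\gamma}=\sum_j\frac{|\mathbf P_j(n)\sigma^*|^2}{2\eta_j}+\frac{|N|^2}{\gamma}\ \ge0. \tag{17}$$

The pair $(e_p,g)$ is half the gradient of this quadratic form with respect to $(\sigma,N)$. Thus the Onsager symmetry holds.

### *4.2. Hadamard and dissipative stability*

**(IV)** *For all the parameter values above, the equations (16) have the following properties.*

1. *The acoustic tensor is symmetric, and $Q(k)\ge\tfrac12G\,(k\cdot ck)\,I$ in every state.*
2. *The dissipation is positive unless $c=I$.*
3. *The strain $c$ remains bounded along every history with bounded strain rate.*
4. *The spatially periodic initial value problem is locally well posed for smooth data of any size.*

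By isotropy, the energy of the state $F*(I,m)$ is

$$W(F,m)=\tfrac12G(|F|^2-3)+\chi(E_F),\qquad E_F=\tfrac12(F^TF-I). \tag{18}$$

Here $\chi$ is the second term of (16.2), regarded as a function of $E$ at fixed $m$. Its gradient is $\Sigma$, so $\partial W/\partial F=F(GI+\Sigma)$. Differentiating $W(\exp(te)c^{1/2},m)$ at $t=0$ gives (16.3).

Formula (18) defines $W$ for all matrices $F$. The function $\chi$ is convex, because $\Phi$ is a non-negative quadratic form. In addition,

$$|\Sigma|\le2\sqrt{G'\Phi/(1+\Phi/\beta)}\le2\sqrt{G'\beta}\le G/2 .$$

For any matrix $M$, the second derivative of $W$ therefore satisfies

$$W_{FF}[M,M]=G|M|^2+\chi''[\operatorname{sym}F^TM,\operatorname{sym}F^TM]+\Sigma:M^TM\ \ge\ \tfrac12G|M|^2. \tag{19}$$

Since $\exp(t\,a\otimes k)=I+t\,a\otimes k$, Eq. (9) identifies $a\cdot Qa$ with $W_{FF}[M,M]$ for $M=(a\otimes k)F$. As $|M|^2=|a|^2\,k\cdot ck$, property 1 follows from (19) and (I).

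If $D=0$, then (17) gives $\sigma=0$. By (16.3), $\Sigma=p_0c^{-1}-GI$ for some scalar $p_0$, which is positive because $GI+\Sigma>0$. On the other hand, $\Sigma:E\ge0$ by the definition of $\Sigma$. Hence

$$0\le2\Sigma:E=p_0(3-\operatorname{tr}c^{-1})+G(3-\operatorname{tr}c).$$

Since $\det c=1$, both brackets are negative unless $c=I$. This proves property 2.

The tensor in square brackets in (16.3) lies between $\tfrac12Gc$ and $\tfrac32Gc$. The smallest eigenvalue of $c$ is at most one. The extreme principal stresses therefore differ by at least $\tfrac12G(c_{\max}-3)$, so $|\sigma|\to\infty$ as $|c|\to\infty$.

The form (17) is positive definite in $(\sigma,N)$, uniformly in $n$. Thus $D\ge d_0|\sigma|^2$ for some constant $d_0>0$. If $|e|\le e_0$, then (6) gives

$$\dot w\le e_0|\sigma|-d_0|\sigma|^2,$$

which is negative outside a compact set of states. Hence $w$ is bounded, and by (16.2) so is $c$. This proves property 3.

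Property 4 is stated precisely and proved in Appendix C.

### *4.3. Small strains and relation to the Leonov-Volkov equations*

For small $\varepsilon$, the transport law (16.1) becomes

$$\Lambda[e]=\lambda_ePen+\tfrac12(1-\lambda_e^2)\,P(e\varepsilon-\varepsilon e)n+O(|\varepsilon|^2|e|). \tag{20}$$

The second term cancels the curvature (8) at rest. It is quadratic in the disturbances, so no linear theory detects it.

For $\lambda_e=0$, Eq. (16.1) reduces to $\Gamma_{ij}=-\tanh(\Delta_{ij}/2)\,e_{ij}$. The director then turns with the polar rotation of the elastic deformation. In other words, the Jaumann rate of [1] is replaced by the Green-Naghdi rate [18].

In the linear approximation about rest, $\sigma=2\sum G_j\mathbf P_j\varepsilon$ and $\dot\varepsilon=e-e_p$, while $N=O(|\varepsilon|^2)$ drops out. With $\theta_j=\eta_j/G_j$, we obtain

$$\theta_j\mathbf P_j\dot\sigma+\mathbf P_j\sigma=2\eta_j\mathbf P_je,\qquad j=0,1,2. \tag{21}$$

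The co-rotational derivative of the director is

$$\mathring n=\dot n-\omega n=\lambda_eP(e-e_p)n+\lambda_vPe_pn .$$

Eliminating $e_p$ by means of (21) gives

$$\theta_1\frac{d\mathring n}{dt}+\mathring n=\lambda_vPen+\lambda_e\theta_1P\dot en. \tag{22}$$

Up to the naming of constants, (21) and (22) are the eight-parameter symmetric linear theory of [3,4]. The constants $\beta$ and $\gamma$ do not enter. The choice $\lambda_e=0$, $G_0=G_2$, $\eta_0=\eta_2$ recovers Eqs. (35) and (36) of [1]. At zero frequency one obtains Ericksen's anisotropic fluid [19], with three independent viscosities and an arbitrary tumbling parameter $\lambda_v$.

## Appendix A: Growth of short waves at a flutter state

Take the exact solution of (5) with $u=0$ and a spatially uniform state $z(t)$ that relaxes from a flutter state. A disturbance $y=(\hat u,\hat z)$ proportional to $\exp(i\kappa k\cdot x)$, with $\hat u\perp k$, satisfies the linearized equations

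$$\dot y=[i\kappa\mathcal A(t)+\mathcal B(t)]\,y,\qquad \mathcal A(\hat u,\hat z)=\left(\rho^{-1}(I-k\otimes k)\,d\sigma[\hat z]\,k,\ X_{\hat u\otimes k}\right).$$

The matrices $\mathcal A$ and $\mathcal B$ are continuous in $t$ and independent of $\kappa$.

If $Qa=\rho v^2a$ with non-real $v$, then $(a,\pm X_{a\otimes k}/v)$ are eigenvectors of $\mathcal A(0)$ with eigenvalues $\pm v$. Choose $0<\mu<|\operatorname{Im}v|$ so that $\mathcal C=i\mathcal A(0)-\mu$ has no eigenvalue on the imaginary axis.

Solve Lyapunov's equation separately on the growing and decaying subspaces of $\mathcal C$. This gives a Hermitian matrix $\mathcal H$, positive on the growing subspace, with $\mathcal H\mathcal C+\mathcal C^*\mathcal H>0$.

By continuity, there is a time $t_0>0$ such that, for all large $\kappa$,

$$\frac{d}{dt}(y^*\mathcal Hy)\ge2\mu\kappa\,y^*\mathcal Hy,\qquad 0\le t\le t_0 .$$

A disturbance starting in the growing subspace is thus amplified by at least a constant times $\exp(\mu\kappa t)$. No Sobolev norm of the data, of any order, controls the $L^2$ norm of the linearized solution.

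## Appendix B: Shear wave speeds for the Warner potential

For $\Lambda=0$, Eq. (2) gives

$$X_{b\otimes k}(n\cdot cn)=(b\cdot n)(k\cdot cn)+(k\cdot n)(b\cdot cn).$$

With $s=k\cdot n$, we also have

$$X_{a\otimes k}n=\tfrac12[sa-(a\cdot n)k],\qquad X_{a\otimes k}(cn)=(k\cdot cn)a+\tfrac12(a\cdot n)ck+\tfrac12s\,ca .$$

Substitution into (9) shows that $Q$ is a multiple of the identity plus $\tfrac14BM$, where

$$b\cdot Ma=(k\cdot ck)(a\cdot n)(b\cdot n)+s(b\cdot n)(a\cdot ck)+s(a\cdot n)(b\cdot ck)-(a\cdot n)(b\cdot cn)+s^2\,b\cdot ca .$$

Take orthonormal vectors $n,t,y$, and put $s=\cos\theta$, $q=\sin\theta$, $k=sn+qt$ and $x=qn-st$. In the basis $x,y$,

$$f\equiv M_{xx}-M_{yy}=(c_{tt}-c_{nn})\cos^22\theta+(c_{nn}-c_{yy})s^2+c_{nt}\,sq\,(5q^2-3s^2), \tag{B1}$$

$$M_{xy}=s\,(c_{yn}\sin2\theta-c_{yt}\cos2\theta),\qquad M_{yx}=\cos2\theta\,(q\,c_{yn}-s\,c_{yt}). \tag{B2}$$

Flutter means that $\mathcal D=f^2+4M_{xy}M_{yx}<0$. When $c_{yt}=0$,

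$$\mathcal D=f^2+8s^2q^2c_{yn}^2\cos2\theta. \tag{B3}$$

If also $c_{yn}\ne0$, any zero of $f$ in the interval $\pi/4<\theta<\pi/2$ gives flutter. The end values are

$$f(\pi/4)=\tfrac12(c_{nn}-c_{yy}+c_{nt}),\qquad f(\pi/2)=c_{tt}-c_{nn}.$$

If $cn$ is parallel to $n$, then $N=0$. By (11), $Q$ is symmetric and there is no flutter.

Otherwise choose axes $i_1,i_2,i_3=n$ with $c_{12}=0$. Put $\alpha_j=c_{33}-c_{jj}$ and $\tau_j=c_{j3}$, so that $(\tau_1,\tau_2)\ne(0,0)$. There are three cases.

*(i) $\alpha_1\alpha_2>0$.* Number the axes so that $\tau_2\ne0$, and take $t=\pm i_1$, $y=i_2$. The end values of $f$ are $(\alpha_2\pm\tau_1)/2$ and $-\alpha_1$. They have opposite signs for a suitable choice of $\pm$, so (B3) gives flutter.

*(ii) $\alpha_1\alpha_2<0$.* Take $t=(\cos\phi,\sin\phi,0)$ and $y=(-\sin\phi,\cos\phi,0)$. At $\theta=\pi/2$, the function $f$ vanishes for $\phi=\pm\phi_0$, where $0<\phi_0<\pi/2$.

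At both points $\partial f/\partial\phi=2c_{yt}\ne0$. At one of them at least, $c_{yn}=\tau_2\cos\phi-\tau_1\sin\phi\ne0$. Through this point passes a curve $f=0$ that can be parametrized by $s$. Along it, (B2) gives

$$\mathcal D=-4c_{yn}c_{yt}\,s+O(s^2),$$

which is negative for small $s$ of one sign.

*(iii) $\alpha_1\alpha_2=0$.* Number the axes so that $\alpha_1=0$. If also $\alpha_2=0$, rotate them to make $\tau_1=0$.

If $\tau_1=0$, take $t=i_1$ and $y=i_2$. Then $f=\alpha_2s^2$, and (B3) is negative for small $s\ne0$.

If $\tau_1\ne0$, and hence $\alpha_2\ne0$, take $t=\pm i_2$ and $y=i_1$. For $\tau_2\ne0$, the end values $\pm\tau_2/2$ and $-\alpha_2$ can be given opposite signs. For $\tau_2=0$ we have $f=-\alpha_2\cos^22\theta$, and (B3) is negative just above $\theta=\pi/4$.

This proves (III).

## Appendix C: The initial value problem

Let the initial velocity be solenoidal, and let the initial velocity and state be periodic and belong to $H^l$, with integer $l\ge4$. We show that (5) and (16) have a unique solution, continuous in time with values in $H^l$, on some time interval. The pressure is determined up to a function of time. No smallness is assumed.

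Following the idea of [10], introduce the total deformation gradient, with $\dot F=LF$ and $F(0)=I$, and write $z=F*\zeta$. The reversible part of (5) is exactly the action of $F$. Hence the evolution equation for $z$ is equivalent to

$$\dot\zeta=r(F,\zeta),$$

where $r$ is smooth and contains no derivatives. This is where zero curvature is used.

Write $\zeta=V*(I,m)$ with $V$ symmetric and positive definite. The free energy is then $\Psi(F,\zeta)=W(FV,m)$. By (19), it is strongly convex in $F$ on the space of all matrices. Consequently $\Pi=\Psi_F$ can replace $F$ as an unknown, and $\sigma=\operatorname{dev}(\Pi F^T)$.

Extend $r$ to $\det F>0$ by normalizing $F$. Extend $\Psi$ and $r$ to a neighborhood of the manifold of states by composing with the projection onto it. The manifold remains invariant because $r$ is tangent to it.

Consider the following system for $U=(u,\Pi,\zeta)$, with $F=F(\Pi,\zeta)$:

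$$\rho\dot u_i+\partial_ip=F_{j\alpha}\partial_j\Pi_{i\alpha},\qquad \partial_iu_i=0,$$

$$(\Psi_{FF}^{-1}\dot\Pi)_{i\alpha}=F_{j\alpha}\partial_ju_i+(\Psi_{FF}^{-1}\Psi_{F\zeta}\,r)_{i\alpha},\qquad \dot\zeta=r. \tag{C1}$$

It has the form

$$A_0(U)\partial_tU+\sum_jA_j(U)\partial_jU+(\nabla p,0,0)=f(U).$$

All the matrices are symmetric, and $A_0=\operatorname{diag}(\rho I,\Psi_{FF}^{-1},I)$ is positive definite.

Apart from the pressure, this is a symmetric hyperbolic system. The velocity block of $A_0$ is constant, so $A_0$ commutes with the projection of $u$ onto solenoidal fields. The pressure therefore drops out of the balance for

$$\mathcal E=\sum_{|\alpha|\le l}\int\partial^\alpha U\cdot A_0\,\partial^\alpha U\,dx .$$

The terms arising from derivatives of $A_0$ involve only $\partial_t\Pi$ and $\partial_t\zeta$. These are given by (C1) without the pressure. The usual commutator estimates [20] thus give $\dot{\mathcal E}\le C(\mathcal E)$, as long as the values of $(\Pi,\zeta)$ stay in a fixed compact set. The same calculation bounds the $L^2$ difference of two $C^1$ solutions by a constant times its initial value.

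Both estimates also hold uniformly for the Friedrichs-mollified system, with the first equation projected onto solenoidal fields. The standard construction for symmetric hyperbolic systems [20] then gives a unique local solution in $C([0,t_0];H^l)$. By interpolation, it depends continuously on the data in $H^{l'}$, $l'<l$, on bounded sets of $H^l$.

It remains to return to (5). The last two equations of (C1) imply $\dot F=LF$, so $\det F=1$. Taking the divergence of $\dot F=LF$ shows that $\partial_jF_{j\alpha}$ is constant along particle paths, and hence zero. The first equation of (C1) is therefore the momentum balance, with the spherical part of $\Pi F^T$ absorbed in the pressure. Thus $(u,F*\zeta)$ solves (5).

Conversely, any $H^l$ solution of (5) generates $F\in H^{l-1}\subset C^1$, and so a $C^1$ solution of (C1). This proves uniqueness for the original equations.

## CONCLUSIONS

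Hadamard stability imposes a kinematic constraint on Maxwell nematodynamics that does not follow from the Second Law. Apart from exceptional free energies, the reversible transport of the director must have zero curvature. The co-rotational director violates this constraint, and with the potentials considered in [1] it leads to ill-posed equations arbitrarily close to rest.

The equations (16) satisfy the constraint and specify all the kinetic coefficients at finite strain. They are Hadamard and dissipatively stable in every state. Every symmetric linear Maxwell nematic with positive moduli and viscosities therefore has a stable nonlinear extension, whether it tumbles or aligns in shear.

The exceptional energies in (II), which include those independent of the director, have not been classified. The instability results concern an upper convected strain. They do not address the truncated models with a co-rotational strain [2,4], or models with solvent viscosity or Frank elasticity. The existence result is local in time, and the large-strain form of (16.2) has not been compared with experiment.
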